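\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cC}{\mathcal C}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\h}{\mathcal H}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fX}{\mathfrak X}
\newcommand{\un}{\mathbf 1}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\id}{id}

\begin{document}
\title{A no-go theorem for the quantum double of an infinite depth subfactor.}
\author{Claude}
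\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the quantum double of a subfactor of infinite depth never occurs among the superselection sectors of a chiral conformal net. If conformal symmetry is dropped, the quantum double occurs among the sectors of a Haag dual net on the line exactly when the bimodule category of the subfactor is amenable.
\end{abstract}
\maketitle

\section{Introduction}

Jones proposed to attach a conformal field theory to each finite index subfactor, so that the theory remembers the standard invariant or, failing that, its quantum double. In \cite{J} he showed that one candidate, a block spin limit of a periodic spin chain, is not a chiral CFT. Kliesch and K\"onig \cite{KK} found the same discontinuity for generic block spin maps. These results leave open that a better continuum limit might succeed. We prove that at infinite depth no construction can produce a chiral CFT having the quantum double among its sectors.

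The problem involves the following data.

1) A rigid C$^*$-tensor category $\cC$, for instance the category of $N$--$N$ bimodules of a finite index subfactor $N\subset M$, and its quantum double $\cZ$.

(The subfactor has finite depth when $\cC$ has finitely many simple objects. The double $\cZ$ is the unitary Drinfeld center of the category of countable direct sums of objects of $\cC$. Its objects correspond to the affine Hilbert representations, which are the state spaces of the spin chains of \cite{J}. See appendix \ref{app:double}.)

2) A net $\cA$ of von Neumann algebras and its braided category of sectors. See appendix \ref{app:nets}.

By a \emph{realization} of $\cZ$ in $\cA$ we mean a faithful, normal, unitary braided tensor functor $\Phi$ from $\cZ$ to the sectors of $\cA$. It need not be full or essentially surjective. So any identification of the double with some or all of the sectors is a realization. Our main result is theorem \ref{nogo}:
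\begin{quote}
\emph{If the quantum double of a subfactor has a realization in a chiral conformal net, then the subfactor has finite depth.}
\end{quote}
The net is arbitrary. We assume neither rationality nor strong additivity, and sectors of infinite index are allowed.

One may then give up chirality, or conformal symmetry altogether. Theorem \ref{amenable} says how much this gains:
\begin{quote}
\emph{The quantum double has a realization in some Haag dual net on $\mathbb Z$ or $\mathbb R$ if and only if $\cC$ is amenable.}
\end{quote}
The ``only if'' part applies to every quantum field theory on two dimensional Minkowski space that satisfies Haag duality. The ``if'' part is proved with a spin chain.

The Temperley--Lieb subfactors of index $\delta^2$ show all three behaviours. For $\delta<2$ the double comes from a conformal net, by Bischoff \cite{Bi}. For $\delta=2$ it comes from a spin chain but from no chiral CFT. For $\delta>2$ it comes from no chiral CFT and no Haag dual net. In this last case the standard invariant is not that of a sector either, since Longo and Roberts \cite{LRo} showed that a rigid C$^*$-tensor category with a unitary braiding is amenable. Thus for $\delta>2$ the sectors of a CFT can supply neither of the two invariants that Jones asked for.

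The theorem of \cite{LRo} is the closest earlier obstruction that we know. It concerns objects of finite dimension, and at infinite depth $\cZ$ may have no such objects other than multiples of the unit.

The proof of the main result runs as follows. The double contains a regular object $L=\bigoplus_U U\ot\bar U$, which is a commutative Frobenius algebra except that at infinite depth it has no unit. A realization turns $L$ into a local extension of $\cA$ that carries a weight in place of a vacuum state. On the circle the modular group of this weight moves a small interval off itself. Locality and the KMS condition then force the modular operator to have a fixed vector, so the extension has a vacuum after all. But the vacuum has trivial monodromy with every sector, whereas monodromy moves the unit summand of $L$ into each of the other summands. This bounds the number of summands.

Two cases of the problem for doubles remain, and we settle neither. One is finite depth, where realizations are expected \cite{EG}; for the Haagerup subfactor see the recent preprints \cite{Ri,Hu,Ar}. The other is to decide which amenable categories are realized by non-chiral conformal theories. We also make no claim about actions of $\cC$ by topological defects that do not come with a realization of $\cZ$.

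\emph{Throughout, $\cC$ has simple unit and countably many simple objects, Hilbert spaces are separable, and inner products are linear in the first variable. We suppress associators and the coherence unitaries of tensor functors.}

\section{A categorical construction in the quantum double.}

\subsection{Making morphisms central.}

A \emph{morphism} will mean a morphism of $\Hilb\cC$, and we call it \emph{central} if it belongs to $\cZ$. The letters $U,X,Y$ denote simple objects of $\cC$.

For $V\in\Hilb\cC$ put $\Ind V=\bigoplus_U U\ot V\ot\bar U$. It has the unitary half-braiding
\begin{equation}\label{half}
c_W=\sum_{U,Y,u}u^*\ot 1_V\ot\tilde u\colon W\ot\Ind V\to \Ind V\ot W .
\end{equation}
Here $u$ runs over an orthonormal basis of isometries $Y\to W\ot U$, and $\tilde u\colon\bar U\to\bar Y\ot W$ is the Frobenius transpose of $u$, multiplied by a positive number so as to be an isometry. The $\tilde u$ again form orthonormal bases. For $V=\un$ this is proved in \cite[\S3.2]{NY1}, and the factor $1_V$ plays no part in the proof.

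Put $L=\Ind\un$. Let $p_Y\in\End(L)$ be the projection onto $Y\ot\bar Y$, and let $\iota\colon\un\to L$ be the inclusion of the unit summand. If $P^Y_{UX}$ is the projection onto the $Y$-isotypic part of $U\ot X$, then \eqref{half} gives
\begin{align}
c^L_U(1_U\ot\iota)&=d_U^{-1/2}\,1_U\ot R_U\colon U\to (U\ot\bar U)\ot U,\label{cross1}\\
(c^L_U)^*(p_Y\ot 1_U)c^L_U&=\textstyle\bigoplus_X P^Y_{UX}\ot 1_{\bar X}\in\End(U\ot L).\label{cross2}
\end{align}
We also fix $Z_0=\bigoplus_Y\Ind Y\in\cZ$. Its underlying object contains every simple object of $\cC$.

\begin{definition}
For $Z,Z'\in\cZ$ and any morphism $S\colon Z\to Z'$, put
$$\widehat S=\bigoplus_U\bigl(c^{Z'}_U(1_U\ot S)(c^Z_U)^*\bigr)\ot 1_{\bar U}\colon Z\ot L\to Z'\ot L .$$
\end{definition}

\begin{proposition}\label{hat}
The morphism $\widehat S$ is central. The map $S\mapsto\widehat S$ is linear and normal, and it preserves composition, identities and adjoints. Moreover $\widehat{1_W\ot S}=1_W\ot\widehat S$ for $W\in\cZ$, and $\widehat S=S\ot 1_L$ if $S$ is central.
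\end{proposition}

\begin{proof}
The morphism $\Ind S=\bigoplus_U 1_U\ot S\ot 1_{\bar U}$ commutes with \eqref{half}, so it is central. The unitary $J_Z=\bigoplus_U c^Z_U\ot 1_{\bar U}\colon\Ind Z\to Z\ot L$ is central because, for $u\colon Y\to W\ot U$,
$$(1_Z\ot u^*)(c^Z_W\ot 1_U)(1_W\ot c^Z_U)=c^Z_Y(u^*\ot 1_Z).$$
Hence $\widehat S=J_{Z'}(\Ind S)J_Z^*$ is central. In $\widehat{1_W\ot S}$ the half-braidings of $W$ cancel. The remaining claims follow directly from the definition.
\end{proof}

\subsection{Frobenius algebras without a unit.}

\begin{definition}\label{frob}
A \emph{Frobenius object} in a braided W$^*$-tensor category, with braiding $\beta$, is a non-zero object $L$ with an isometry $x\colon L\to L\ot L$ such that
\begin{enumerate}[(i)]
\item $(x\ot1)x=(1\ot x)x$ and $(x^*\ot 1)(1\ot x)=xx^*$;
\item $\beta_{L,L}\,x=x$;
\item there are morphisms $a_j\colon L\to L\ot L$ of the category for which the $e_j=(x^*\ot1)(1\ot a_j)$ are projections with $\sum_j e_j=1$.
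\end{enumerate}
\end{definition}

The model is $\ell^2(\Gamma)$ in the category of unitary representations of a countable group $\Gamma$, with $x\delta_g=\delta_g\ot\delta_g$ and $a_h\delta_g=\delta_{gh}\ot\delta_g$. The unit of the multiplication $x^*$ would be the constant function, so it exists only when $\Gamma$ is finite.

\begin{proposition}\label{Lfrob}
The object $L=\Ind\un$ with $x=\widehat\iota$ is a Frobenius object of $\cZ$.
\end{proposition}

\begin{proof}
By \eqref{cross1}, $x=\bigoplus_U d_U^{-1/2}\,1_U\ot R_U\ot 1_{\bar U}$, and (i) is read off from this formula.

A central morphism $T\colon L\to Z$ with $T\iota=0$ is zero. Indeed $(T\ot1_U)c^L_U(1_U\ot\iota)=c^Z_U(1_U\ot T\iota)=0$, so $T$ vanishes on $U\ot\bar U$ by \eqref{cross1} and the conjugate equations. Now $x\iota=\iota\ot\iota$ is fixed by $\beta_{L,L}$, by naturality in the first variable. Taking $T=\beta_{L,L}x-x$ gives (ii).

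Put $r_Y=d_Y^{1/2}\bar R_Y\colon\un\to L$. The conjugate equations give $x^*(1_L\ot r_Y)=p_Y$. By proposition \ref{hat}, $(x^*\ot 1)(1\ot\widehat{r_Y})=\widehat{p_Y}$, and these are projections with sum $1$.
\end{proof}

\subsection{Monodromy with the regular object.}

Write $M_{Z,Z'}=\beta_{Z',Z}\beta_{Z,Z'}$. The first lemma below is used for the main theorem and the second for amenability.

\begin{lemma}\label{mono1}
Suppose that $\cC$ has at least $k$ simple objects. Put $Z=Z_0^{\ot(k+1)}$ and $M_i=M_{L,Z_0^{\ot i}}\ot1\in\End(L\ot Z)$. There is an isometry $s\colon\un\to Z$ such that the isometries $M_i(\iota\ot s)$, $1\le i\le k$, have mutually orthogonal ranges.
\end{lemma}

\begin{proof}
Let $Y_1,\dots,Y_k$ be distinct simple objects and put $Y_0=Y_{k+1}=\un$. Since $Z_0$ contains every simple object, there are isometries $Y_i\to Y_{i-1}\ot Z_0$. Let $s$ be the composite
$$\un=Y_{k+1}\to Y_k\ot Z_0\to Y_{k-1}\ot Z_0^{\ot2}\to\dots\to Z .$$
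For each $i$ it factors through $s_i\ot 1$, where $s_i\colon Y_i\to Z_0^{\ot i}$ is an isometry. Using naturality in the first variable for both braidings,
$$M_{L,Z_0^{\ot i}}(\iota\ot s_i)=\beta_{Z_0^{\ot i},L}(s_i\ot\iota)=(1_L\ot s_i)\,c^L_{Y_i}(1_{Y_i}\ot\iota).$$
By \eqref{cross1} the range of $M_i(\iota\ot s)$ therefore lies under $p_{Y_i}\ot 1_Z$.
\end{proof}

Put $q_X(U,Y)=N^Y_{UX}\,d_Y/(d_Ud_X)$. For fixed $X$ and $U$ this is a probability distribution in $Y$.

\begin{lemma}\label{mono2}
Let $X$ be simple, $W=L\ot L\ot Z_0\ot Z_0$ and $M=M_{L\ot L,Z_0}\ot1_{Z_0}$. For a bounded function $f$ on $\Irr\cC\times\Irr\cC$ put
$$S_f=\sum_{U,Y}f(U,Y)\,p_U\ot p_Y\ot1\ot1\in\End(W).$$
There is an isometry $t_1\colon\un\to W$ such that, with $t_2=M^*t_1$ and for all $f$,
\begin{align*}
\widehat{t_1}^{\,*}(S_f\ot1_L)\widehat{t_1}&=\sum_{U,Y}q_X(U,Y)f(U,Y)\,p_U,\\
\widehat{t_2}^{\,*}(S_f\ot1_L)\widehat{t_2}&=\sum_{U,Y}q_{\bar X}(Y,U)f(U,Y)\,p_Y .
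\end{align*}
\end{lemma}

\begin{proof}
Let $s=d_X^{-1/2}\bar R_X\colon\un\to X\ot\bar X\subset Z_0\ot Z_0$ and
$$t_0=\iota\ot\bigl((1\ot\iota\ot1)s\bigr)\colon\un\to L\ot Z_0\ot L\ot Z_0.$$
With $c=\beta_{Z_0,L}$ put $t_1=(1\ot c\ot1)t_0$. By \eqref{cross1} its range lies under $p_\un\ot p_X\ot1$. Since $\beta_{Z_0,L\ot L}=(1\ot c)(c\ot 1)$, we have
$$t_2=(\beta_{L\ot L,Z_0}^*\ot1)(c^*\ot1\ot1)t_0.$$
By \eqref{half}, $c^*$ maps $\un\ot X$ into $X\ot(\bar X\ot X)$. Also $\beta_{L\ot L,Z_0}$ is natural for all morphisms of $L\ot L$. So the range of $t_2$ lies under $p_{\bar X}\ot p_\un\ot1$.

For any $t\colon\un\to W$, the morphism $\widehat t^{\,*}(S_f\ot1_L)\widehat t$ acts on $U\ot\bar U$ as the scalar
$$(1_U\ot t)^*(c^W_U)^*(S_f\ot1_U)\,c^W_U(1_U\ot t)\in\End(U).$$
The half-braidings of $Z_0$ cancel, so $U$ only has to cross the two copies of $L$. Consider a single term of $S_f$. By \eqref{cross1}, a projection $p_Y$ on a copy that starts in the unit summand contributes $\delta_{U,Y}$. By \eqref{cross2}, a projection $p_Y$ on a copy that starts in $X\ot\bar X$ contributes
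$$(1_U\ot v)^*(P^Y_{UX}\ot1_V)(1_U\ot v)$$
for some isometry $v\colon\un\to X\ot V$. Any such $v$ equals $d_X^{-1/2}(1_X\ot v')\bar R_X$ with $v'\colon\bar X\to V$ an isometry. So this contribution is the normalized trace of $P^Y_{UX}$, which is $q_X(U,Y)$. This gives the first formula. The second follows in the same way, with $\bar X$ in place of $X$ and the roles of the two copies exchanged.
\end{proof}

\section{Development of a chiral extension from a Frobenius object.}\label{chiral}

In this section $\cA$ is a conformal net and $(\theta,x)$ is a Frobenius object in its category of sectors, with $\theta$ localized in $I_0$. Intervals are bounded intervals of $\mathbb R=S^1\setminus\{\infty\}$ unless we say otherwise. Put $\varepsilon=\varepsilon(\theta,\theta)$. As identities between operators, the axioms give
$$x^*x^*=x^*\theta(x^*),\quad x^*\theta(x)=xx^*,\quad x^*\varepsilon^{\pm1}=x^*,\quad e_j=x^*\theta(a_j).$$

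\subsection{How to obtain local algebras.}

For $a\in\fA$ and an interval $I$ put
$$\psi(a)=x^*\theta(a),\qquad \fX(I)=\{a\in B(\h): ac=\theta_{I'}(c)a\text{ for all }c\in\cA(I')\}.$$
By Haag duality, $\fX(I)=u^*\cA(I)\subset\fA$ for any unitary $u\in\Hom(\theta,\theta')$ with $\theta'$ localized in $I$. If $x$ and the $a_j$ are transported to $\theta'$ by $u$, the corresponding map $\psi'$ satisfies $\psi'(ua)=u\psi(a)u^*$. So in a statement about a single interval $I$ we may suppose that $\theta$ is localized in $I$. Then $\fX(I)=\cA(I)$ contains $x$ and the $a_j$. In particular, for every $I$ the space $\psi(\fX(I))$ contains projections with sum $1$.

\begin{lemma}\label{fields}
\begin{enumerate}[(i)]
\item $\psi(a)\psi(b)=\psi(\psi(a)b)$ for $a,b\in\fA$.
\item If $a\in\fX(I_1)$ and $b\in\fX(I_2)$ with $I_1,I_2$ disjoint, then $\psi(a)b=\psi(b)a$. Hence $\psi(a)$ and $\psi(b)$ commute.
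\item $\psi$ is injective on each $\fX(I)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $x^*\theta(a)x^*\theta(b)=x^*x^*\theta^2(a)\theta(b)=x^*\theta(x^*\theta(a)b)$.

(ii) Write $a=u_1^*a'$ and $b=u_2^*b'$, where $u_i$ transports $\theta$ to $I_i$, $a'\in\cA(I_1)$ and $b'\in\cA(I_2)$. Then
$$\theta(a)b=(u_2\ot u_1)^*a'b',\qquad \theta(b)a=(u_1\ot u_2)^*a'b'.$$
Since $(u_2\ot u_1)^*(u_1\ot u_2)=\varepsilon^{\pm1}$, multiplying by $x^*$ gives $\psi(a)b=\psi(b)a$. Commutation follows from (i).

(iii) If $\psi(a)=0$, then $\psi(b)a=0$ for all $b\in\fX(I_2)$, where $I_2$ is disjoint from $I$. These $\psi(b)$ include projections with sum $1$, so $a=0$.
\end{proof}

\begin{definition}
Let $\fB(I)$ be the set of $a\in\fX(I)$ such that $\psi(a)^*=\psi(a^\sharp)$ for some $a^\sharp\in\fX(I)$. Put $\cB(I)=\psi(\fB(I))''$.
\end{definition}

The algebras $\cB(I)$ increase with $I$, and by the lemma they commute for disjoint intervals.

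\begin{proposition}
The space $\fB(I)\Omega$ is dense in $\h$. It is a left Hilbert algebra for the product $(a\Omega)(b\Omega)=\psi(a)b\Omega$ and the involution $a\Omega\mapsto a^\sharp\Omega$. Its left von Neumann algebra is $\cB(I)$.
\end{proposition}

\begin{proof}
Suppose that $\theta$ is localized in $I$. The maps $a\mapsto a\Omega$ and $a\mapsto\psi(a)$ are injective on $\cA(I)$. By lemma \ref{fields}(i) they identify $\fB(I)\Omega$ with the $*$-algebra $\psi(\fB(I))$. Left multiplication by $a\Omega$ is the bounded operator $\psi(a)$, whose adjoint is $\psi(a^\sharp)$.

For $c,d\in\cA(I)$ we have $\psi(\theta(c)xd)=\theta(c)xx^*\theta(d)$. The adjoint has the same form, so $\theta(c)xd\in\fB(I)$. By the Reeh--Schlieder property the closure of $\fB(I)\Omega$ contains $\theta(c)x\h$. Since $e_j=e_j^*=\theta(a_j^*)x$, it contains every $e_j\h$, so it is $\h$. Products span a dense subspace too, because $a_j\in\fB(I)$ and $\sum_j\psi(a_j)=1$.

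Finally let $a\in\fB(I)$ and $b,c\in\fB(I_2)$, with $I_2$ disjoint from $I$. Using lemma \ref{fields}(ii) twice,
$$\langle a^\sharp\Omega,\psi(b)^*c\Omega\rangle=\langle\psi(a)^*b\Omega,c\Omega\rangle=\langle b\Omega,\psi(c)a\Omega\rangle=\langle\psi(c)^*b\Omega,a\Omega\rangle .$$
The vectors $\psi(b)^*c\Omega$ span a dense subspace, by the previous paragraph applied to $I_2$. So the involution has a densely defined adjoint and is closable.
\end{proof}

Let $\Delta_I$ be the modular operator of this left Hilbert algebra. It is also the modular operator of the standard subspace $K_I$, the closure of $\{a\Omega: a=a^\sharp\in\fB(I)\}$. These subspaces increase with $I$.

\subsection{The modular groups.}

Let $U_\theta$ be the representation of the covering group $G$ of the M\"obius group described in appendix \ref{app:nets}.

\begin{lemma}\label{cov}
Let $(g_s)_{0\le s\le1}$ be a path in $G$ from $1$ to $g$ such that the intervals $g_sI$ stay in a bounded set. Then $U_\theta(g)$ restricts to an isomorphism of left Hilbert algebras $\fB(I)\Omega\to\fB(gI)\Omega$.
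\end{lemma}

\begin{proof}
By subdividing the path we may suppose that $g$ is close to $1$. By \eqref{cocycle}, $U_\theta(g)=zU_0(g)$ with $z=\theta(V)V^*$, and $V^*U_0(g)\in\cA(I_0')$ commutes with $x$. Hence
$$U_\theta(g)x^*U_\theta(g)^*=\theta(V)x^*\theta(V^*)=x^*\theta(z).$$
The map $a\mapsto a^g=U_\theta(g)aU_0(g)^*=z\alpha_g(a)$ is a bijection from $\fX(I)$ to $\fX(gI)$, by covariance of $\theta$. It satisfies $a^g\Omega=U_\theta(g)a\Omega$ and
$$U_\theta(g)\psi(a)U_\theta(g)^*=x^*\theta(z)\theta(\alpha_g(a))=\psi(a^g).\qedhere$$
\end{proof}

Identify an interval $I$ with $(0,\infty)$ by an orientation preserving M\"obius map. Define one parameter subgroups of $G$ by
$$\tau_+(s)y=y+s,\qquad \tau_-(s)y=y/(1+sy),\qquad D_I(t)y=e^{-2\pi t}y.$$
Then $\tau_\pm(s)I\subset I$ for $s\ge0$, the subgroups $\tau_\pm$ generate $G$, and $D_I(t)\tau_\pm(s)D_I(-t)=\tau_\pm(e^{\mp2\pi t}s)$.

\begin{proposition}\label{geometric}
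We have
\begin{equation}\label{borchers}
\Delta_I^{it}U_\theta(\tau_\pm(s))\Delta_I^{-it}=U_\theta(\tau_\pm(e^{\mp2\pi t}s)).
\end{equation}
If $I\subset J$, then $\Delta_J^{it}\cB(I)\Delta_J^{-it}=\cB(D_J(t)I)$.
\end{proposition}

\begin{proof}
By lemma \ref{cov}, $U_\theta(\tau_\pm(s))K_I\subset K_I$ for $s\ge0$. Since $U_\theta$ has positive energy, the generator of $\tau_+$ is positive and that of $\tau_-$ is negative. Borchers' theorem gives \eqref{borchers}.

It follows that $k_I(t)=U_\theta(D_I(-t))\Delta_I^{it}$ commutes with $U_\theta(G)$. By lemma \ref{cov}, $k_{gI}(t)=U_\theta(g)k_I(t)U_\theta(g)^*$ for $g$ in the affine group. So $k(t)=k_I(t)$ does not depend on $I$. Both factors of $k_I(t)$ normalize $\cB(I)$, so $k(t)$ normalizes $\cB(I)$ for every $I$. Now write $\Delta_J^{it}=U_\theta(D_J(t))k(t)$ and apply lemma \ref{cov} again.
\end{proof}

\subsection{Locality produces a vacuum.}

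The next lemma contains the analysis needed for the no-go theorem.

\begin{lemma}\label{kms}
Let $\varphi$ be a faithful normal semifinite weight on a non-zero von Neumann algebra $N$, with modular group $\sigma$ and modular operator $\Delta$. Let $N_0\subset N$ be a unital von Neumann subalgebra. Suppose that
\begin{enumerate}[(i)]
\item for some $T>0$, $\sigma_t(N_0)$ commutes with $N_0$ whenever $|t|\ge T$;
\item $N_0$ contains projections $e_j$ with $\varphi(e_j)<\infty$ and $\sum_je_j=1$.
\end{enumerate}
Then $\Delta$ has a non-zero fixed vector.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the GNS map of $\varphi$ and $S$ the Tomita operator, so that $\Delta=S^*S$. Choose a non-zero $e$ among the $e_j$ and put $\xi_r=\Lambda(\sigma_r(e))=\Delta^{ir}\Lambda(e)$. Note that $S\xi_r=\xi_r$.

For $b\in N_0$ and $|r|\ge T$, the adjoint of $b^*\sigma_r(e)$ is $b\sigma_r(e)$. So $b^*\xi_r$ is in the domain of $S$, and $Sb^*\xi_r=b\xi_r$. Therefore
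\begin{equation}\label{swap}
\langle b\xi_r,\zeta\rangle=\langle bS^*\zeta,\xi_r\rangle\qquad(b\in N_0,\ |r|\ge T,\ \zeta\in\operatorname{Dom}S^*).
\end{equation}

For $z\in\mathbb C$ put $\eta_z=\int_{\mathbb R}e^{-(r-z)^2}\xi_r\,dr$. This function is entire and bounded on horizontal strips, and $\eta_z=\Delta^{iz}\eta_0$. We have $\eta_0\neq0$ because the Fourier transform of a Gaussian has no zeros. Since $S\eta_z=\eta_{\bar z}$, we get $S^*\eta_{\bar z}=\Delta\eta_z=\eta_{z-i}$. Define a holomorphic function $K$ with values in the predual of $N_0$ by
$$K(z,w)(b)=\langle b\eta_z,\eta_{\bar w}\rangle .$$
Take $\zeta=\eta_{\bar w}$ in \eqref{swap}, multiply by $e^{-(r-z)^2}$ and integrate over $r$. The two sides can differ only for $|r|<T$. So there is a constant $C$ with
$$\|K(z,w)-K(w-i,z)\|\le Ce^{-|\operatorname{Re}z|}\qquad(|\operatorname{Im}z|,|\operatorname{Im}w|\le1).$$
Apply this to $(t,t)$ and to $(t-i,t)$, with $t$ real. For $H(z)=K(z,z)$ we obtain
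$$\|H(t)-H(t-i)\|\le2Ce^{-|t|}.$$
Put $\nu_t=\int_0^1H(t-iy)\,dy$. Since $H$ is holomorphic,
$$\frac{d\nu_t}{dt}=i\bigl(H(t-i)-H(t)\bigr),$$
which is integrable in norm. Hence, as $t\to\infty$, $\nu_t$ converges in norm to a \emph{normal} functional $\nu$ on $N_0$. Now $H(z)(1)=\|\eta_0\|^2$ for real $z$, and so for all $z$. Thus $\nu(1)\ne0$, and by normality $\nu(e_j)\neq0$ for some $j$.

Suppose that $\Delta$ has no non-zero fixed vector. Put $h(r)=\|e_j\xi_r\|$. For $|r|\ge T$,
$$h(r)^2=\varphi(e_j\sigma_r(e))=\langle\Delta^{ir}\Lambda(e),\Lambda(e_j)\rangle .$$
By the mean ergodic theorem the average of $h^2$ over $[0,R]$ tends to $0$ as $R\to\infty$, and hence so does that of $h$. But $h$ is bounded and
$$|\nu_t(e_j)|\le C'\int_{\mathbb R} e^{-(r-t)^2}h(r)\,dr$$
for a constant $C'$. So the averages of $\nu_t(e_j)$ tend to $0$, contradicting $\nu(e_j)\neq0$.
\end{proof}

\begin{theorem}\label{vacuum}
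Every Frobenius object $(\theta,x)$ among the sectors of a conformal net contains the vacuum. More precisely, there is an isometry $w\in\Hom(\id,\theta)$ with $(w^*\ot1_\theta)x\ne0$.
\end{theorem}

\begin{proof}
Choose intervals with $\bar I\subset J$. Let $N=\cB(J)$, let $\varphi$ be the weight of the left Hilbert algebra $\fB(J)\Omega$, and let $N_0=\cB(I)$. The interval $D_J(t)I$ is disjoint from $I$ for large $|t|$, so proposition \ref{geometric} gives hypothesis (i) of lemma \ref{kms}. There are projections $\psi(a)$, with $a\in\fX(I)$, whose sum is $1$. Such an $a$ lies in $\fB(I)$, and $\varphi(\psi(a))=\|a\Omega\|^2<\infty$. This is hypothesis (ii).

So $\Delta_J$ fixes a unit vector $\eta$. By \eqref{borchers} for $J$,
$$\|U_\theta(\tau_\pm(s))\eta-\eta\|=\|U_\theta(\tau_\pm(e^{\mp2\pi t}s))\eta-\eta\|$$
for all $t$. Letting $t\to\pm\infty$ shows that $\eta$ is fixed by $U_\theta(G)$.

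For any interval $I_1$ of the circle, $a\mapsto\langle\theta_{I_1}(a)\eta,\eta\rangle$ is a normal state of $\cA(I_1)$ invariant under the dilations of $I_1$. So it is the vacuum state, and $a\Omega\mapsto\theta_{I_1}(a)\eta$ extends to an isometry $w$ of $\h$. By isotony and the Reeh--Schlieder property $w$ does not depend on $I_1$. Thus $w\in\Hom(\id,\theta)$.

By naturality of the braiding, $\varepsilon w=\theta(w)$. Hence $x^*w=x^*\theta(w)=\psi(w)$, which is non-zero by lemma \ref{fields}(iii). Its adjoint is $(w^*\ot1_\theta)x$.
\end{proof}

\subsection{The relation between this construction and earlier ones.}

For a Frobenius algebra with a unit, $\cB$ is the extension of Longo and Rehren \cite{LRe}. Infinite index versions of their method appear in \cite{FI} for a single inclusion and in \cite{DG,Xu} for nets. The extensions of \cite{LRe,DG} come with a conditional expectation onto $\cA$, and therefore with a vacuum. Theorem \ref{vacuum} derives the vacuum when no expectation is given. The use of Borchers' theorem in proposition \ref{geometric} follows \cite{BGL,GF}, with a weight replacing the vacuum state.

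Chirality enters through hypothesis (i) of lemma \ref{kms}. In two dimensions the modular flow of a double cone moves a region in a timelike direction, and locality gives no commutation. Non-chiral theories without a vacuum, such as Liouville theory, are therefore not excluded; see \cite{Gu2} for an operator algebraic framework.

\section{The no-go theorems.}

\subsection{Conformal nets.}

\begin{theorem}\label{nogo}
If the quantum double of $\cC$ has a realization in a conformal net on the circle, then $\cC$ has finitely many simple objects. In particular, the quantum double of a subfactor of infinite depth has no such realization.
\end{theorem}

\begin{proof}
Let $\Phi$ be a realization. By proposition \ref{Lfrob}, $\theta=\Phi(L)$ with $\Phi(x)$ is a Frobenius object. Here faithfulness gives $\theta\neq0$, and normality gives axiom (iii). Theorem \ref{vacuum} provides an isometry $w\in\Hom(\id,\theta)$ with
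$$n=(w^*\ot1_\theta)\Phi(x)\neq0.$$

Suppose that $\cC$ has at least $k$ simple objects, and take $Z$, $s$ and $M_i$ from lemma \ref{mono1}. Put $t_i=M_i(\iota\ot s)=M_i(1_L\ot s)\iota$. By proposition \ref{hat} the morphisms
$$\widehat{t_i}=(M_i\ot1_L)(1_L\ot\widehat s\,)\,x\colon L\to L\ot Z\ot L$$
are central isometries with orthogonal ranges. So $\sum_{i=1}^k\Phi(\widehat{t_i})$ has norm $\sqrt k$.

The operator $\Phi(M_i)$ is a monodromy of $\theta$ with another sector, tensored with an identity. The vacuum has trivial monodromy with every sector, so $(w^*\ot1)\Phi(M_i)=w^*\ot1$ by naturality. Therefore
$$(w^*\ot1)\Phi(\widehat{t_i})=\Phi(\widehat s\,)\,n$$
for every $i$. Since $\Phi(\widehat s\,)$ is an isometry, summing over $i$ gives $k\|n\|\le\sqrt k$. Thus $k\le\|n\|^{-2}$.
\end{proof}

Only $L$, $Z_0$ and their tensor products were used. So the obstruction is already present in the tensor subcategory generated by the regular objects.

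\subsection{Nets with no symmetry.}

\begin{theorem}\label{amenable}
The following are equivalent.
\begin{enumerate}[(i)]
\item The quantum double of $\cC$ has a realization in a Haag dual net on $\mathbb Z$ or $\mathbb R$.
\item The category $\cC$ is amenable.
\item The quantum double of $\cC$ has a fully faithful realization in a Haag dual net on $\mathbb Z$.
\end{enumerate}
\end{theorem}

Clearly (iii) implies (i). For the next implication we send a charge to infinity, as in the construction of left inverses in \cite{DHR}.

\begin{proof}[Proof that \textup{(i)} implies \textup{(ii)}]
Let $\Phi$ be a realization and $\theta=\Phi(L)$. Choose unitaries $u_n\in\fA$ such that $\theta_n=\Ad u_n\circ\theta$ is localized in an interval to the right of $n$. For $W\in\cZ$, $\rho=\Phi(W)$ and any morphism $S\colon W\to W$, put
$$T_n=\rho(u_n)\Phi(\widehat S)\rho(u_n)^*\in\End(\rho\theta_n),\qquad \cE_W(S)=\lim_n T_n.$$
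The limit is a weak limit along a fixed free ultrafilter. For each interval $J$, the operator $T_n$ commutes with $\rho(\cA(J))$ when $n$ is large. So $\cE_W$ is a unital positive map into $\End(\rho)$. We claim that
\begin{align}
\cE_{W'}(R^*SR)&=\Phi(R)^*\cE_W(S)\Phi(R)\quad\text{for central }R\colon W'\to W,\label{E1}\\
\cE_{Z\ot W}(1_Z\ot S)&=1\ot\cE_W(S),\qquad \cE_{W\ot Z}(S\ot1_Z)=\cE_W(S)\ot1.\label{E2}
\end{align}
Equation \eqref{E1} holds before taking the limit, by proposition \ref{hat}. For \eqref{E2} put $\sigma=\Phi(Z)$. Then $\cE_{Z\ot W}(1_Z\ot S)=\lim\sigma(T_n)$. All the $T_n$ and their limit belong to algebras of intervals in one right half-line. On these algebras $\sigma$ is conjugation by a single unitary, as one sees by transporting $\sigma$ to the left. So $\sigma$ commutes with the limit, which proves the first equation of \eqref{E2}. The second follows from $S\ot1_Z=\beta_{W,Z}^*(1_Z\ot S)\beta_{W,Z}$, equation \eqref{E1} and naturality of the braiding of sectors.

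Fix a simple object $X$ and use the notation of lemma \ref{mono2}. By \eqref{E2}, $\cE_W(S_f)$ has the form $y\ot1\ot1$ with $y\in\End(\theta^2)$. It therefore commutes with $\Phi(M)$. By \eqref{E1} and \eqref{E2},
$$\cE_L\bigl(\widehat{t_i}^{\,*}(S_f\ot1_L)\widehat{t_i}\bigr)=\Phi(\widehat{t_i})^*(\cE_W(S_f)\ot1)\Phi(\widehat{t_i}).$$
Since $\widehat{t_2}=(M^*\ot1_L)\widehat{t_1}$, this operator is the same for $i=1$ and $i=2$.

Let $m$ be the state on $\ell^\infty(\Irr\cC)$ obtained by composing $g\mapsto\cE_L(\sum_Ug(U)p_U)$ with any state of $\End(\theta)$. It does not depend on $X$. Lemma \ref{mono2} now gives, for all $X$ and all bounded $f$,
\begin{equation}\label{balance}
m\Bigl(U\mapsto\sum_Yq_X(U,Y)f(U,Y)\Bigr)=m\Bigl(Y\mapsto\sum_Uq_{\bar X}(Y,U)f(U,Y)\Bigr).
\end{equation}

We finish with Day's convexity argument. A probability measure $\mu$ on $\Irr\cC$ defines two probability measures on pairs,
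$$\kappa_X(U,Y)=\mu(U)q_X(U,Y),\qquad\kappa_X'(U,Y)=\mu(Y)q_{\bar X}(Y,U).$$
Let $\mu$ run through a net converging weak$^*$ to $m$. By \eqref{balance}, $\kappa_X-\kappa'_X\to0$ weakly in $\ell^1$. Passing to convex combinations, we can make $\|\kappa_X-\kappa_X'\|_1$ arbitrarily small for finitely many $X$ at once. Since $N^U_{Y\bar X}=N^Y_{UX}$,
$$d_X^{-1}\langle\Gamma_X\sqrt\mu,\sqrt\mu\rangle=\sum_{U,Y}\sqrt{\kappa_X(U,Y)\kappa'_X(U,Y)}\ge1-\tfrac12\|\kappa_X-\kappa_X'\|_1 .$$
Apply this to the simple summands of an object $V\in\cC$. We get $\|\Gamma_V\|=d_V$, so $\cC$ is amenable.
\end{proof}

The functor in the converse is a version of the one constructed for fusion spin chains in \cite{CJ,HJJY}. Chains with infinite dimensional sites also occur in \cite{BJ}. Amenability is needed to find a Hilbert space on which Haag duality holds.

\begin{proof}[Proof that \textup{(ii)} implies \textup{(iii)}]
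Choose a probability measure $\mu_0$ on $\Irr\cC$ with trivial Poisson boundary, as in appendix \ref{app:double}. Put $\mu=\frac12(\delta_\un+\mu_0)$ and $P=P_\mu=\frac12(\id+P_{\mu_0})$. The binomial expansion shows that $\|P^{k+1}-P^k\|\to0$.

\emph{The net.} Let $Q\in\Hilb\cC$ contain each simple object with infinite multiplicity. For a finite interval $I\subset\mathbb Z$ put $Q^I=\bigotimes_{i\in I}Q$ and $\cA(I)=\End(Q^I)$. The inclusions are given by tensoring with identities. Fix a copy of each simple object in $Q$, and put
$$r=\sum_U(\mu(U)/d_U)^{1/2}\bar R_U\colon\un\to Q\ot Q .$$
Let $\h$ be the Hilbert space direct limit of the spaces $\h_n=\Hom(\un,Q^{[1-n,n]})$ under the isometries $\xi\mapsto(1_Q\ot\xi\ot1_Q)r$. Each $\cA(I)$ acts faithfully and normally on $\h$ by composition, and algebras of disjoint intervals commute.

\emph{Haag duality.} Let $T\in B(\h)$ commute with $\cA(J)$ for all $J$ disjoint from $I$. Put $V=Q^I$, and for large $n$ write $Q^{[1-n,n]}=V_-\ot V\ot V_+$. Then
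$$\h_n=\bigoplus_{Y,Y'}\Hom(Y,V_-)\ot\Hom(Y',Y\ot V)\ot\Hom(\bar Y',V_+),$$
and the outer factors are all non-zero. The compression of $T$ to $\h_n$ commutes with $\End(V_-)$ and $\End(V_+)$. So it is given by a unique family $\eta^n_Y\in\End(Y\ot V)$, bounded by $\|T\|$. Regarding $\eta^n$ as a natural transformation, the compression is $\xi\mapsto(\eta^n_{V_-}\ot1_{V_+})\xi$.

By the definition of $r$, compressing from $\h_{n+1}$ to $\h_n$ gives $\eta^n=P\eta^{n+1}$. Hence
$$\eta^n-\eta^{n+1}=(P^{k+1}-P^k)\eta^{n+k+1}\to0\qquad(k\to\infty).$$
So $\eta=\eta^n$ is independent of $n$ and is fixed by $P_{\mu_0}$. Apply triviality of the boundary to its matrix entries between the simple summands of $V$. This gives $\eta_Y=1_Y\ot\eta_\un$, so $T=\eta_\un\in\cA(I)$.

\emph{The functor.} For non-zero $Z\in\cZ$ choose a site $i$ and a unitary $v\colon Z\ot Q\to Q$. For $I\ni i$ let $I_-=\{j\in I:j<i\}$ and put
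$$W_I=(1_{Q^{I_-}}\ot v\ot1)\bigl((c^Z_{Q^{I_-}})^*\ot1\bigr)\colon Z\ot Q^I\to Q^I .$$
The maps $\rho(a)=W_I(1_Z\ot a)W_I^*$ are compatible with enlarging $I$, and so define an endomorphism of $\fA$. It is trivial to the right of $i$, and by naturality of $c^Z$ also to the left of $i$.

Let $Z',i',v'$ be a second choice, giving $W'_I$ and $\rho'$. For central $S\colon Z\to Z'$, the operator $W_I'(S\ot1)W_I^*$ is independent of $I$ and lies in $\Hom(\rho,\rho')$. Taking $S=1$ shows that $\rho$ is transportable. Taking all sites equal to $0$ defines a faithful normal $*$-functor $\Phi$. It is a unitary tensor functor, because $W_I(1_Z\ot W_I')$ is then the unitary attached to $Z\ot Z'$ and $v(1_Z\ot v')$.

If $i<i'$, naturality of $c^{Z'}$ gives
$$W_I'(1_{Z'}\ot W_I)(\beta_{Z,Z'}\ot1)=W_I(1_Z\ot W_I').$$
So $\beta_{Z,Z'}$ is represented by the identity when $\rho$ lies to the left of $\rho'$. Thus $\Phi$ is braided.

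\emph{Fullness.} Let $T\in\Hom(\Phi(Z),\Phi(Z'))$. By duality $T\in\cA(\{0\})$. For $I\ni0$ put $V=Q^I$ and $T_I=W_I'^*TW_I$. Doubling $I$ to the right shows that $T_I\ot1_V$ intertwines the actions of $\End(V\ot V)$. Apply this to $(y\ot1_V)(1_V\ot y^*)$, where $y\colon\un\to V$ is an isometry. We obtain
$$T_I=S_I\ot1_V,\qquad S_I=(1_{Z'}\ot y^*)T_I(1_Z\ot y).$$
Comparing $I=\{0\}$ with $I=\{-1,0\}$ gives $c^{Z'}_Q(1_Q\ot S_{\{0\}})=(S_{\{-1,0\}}\ot1_Q)c^Z_Q$. Restriction to $\un\subset Q$ shows that $S_{\{0\}}=S_{\{-1,0\}}$. Restriction to the other simple objects shows that this morphism is central. So $T=\Phi(S_{\{0\}})$.
\end{proof}

\appendix

\section{Some notions of nets and sectors.}\label{app:nets}

A \emph{Haag dual net} on $\mathbb Z$ or $\mathbb R$ assigns to each non-empty bounded interval $I$ a von Neumann algebra $\cA(I)$ on a fixed non-zero Hilbert space $\h$. (In $\mathbb R$ we use open intervals.) We require that $\cA(I)$ be the commutant of the union of the $\cA(J)$ with $J\cap I=\emptyset$. Put $\fA=\bigcup_I\cA(I)$.

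A unital $*$-endomorphism of $\fA$ is \emph{localized in $I$} if it is the identity on $\cA(J)$ whenever $J\cap I=\emptyset$. By a \emph{sector} we mean an endomorphism, not necessarily irreducible, that can be localized in any interval by conjugating with a unitary of $\fA$. Intertwiners of sectors lie in $\fA$. The tensor product is composition, with $S\ot T=S\rho(T)$ when $S$ has source $\rho$. There is a unique natural unitary braiding $\varepsilon$ with $\varepsilon(\rho,\sigma)=1$ when $\rho$ is localized to the left of $\sigma$ \cite{DHR,FRS}. A zero object is adjoined formally.

A \emph{conformal net} assigns von Neumann algebras $\cA(I)$ on $\h$ to the non-empty, non-dense open intervals of $S^1$. They increase with $I$ and commute for disjoint intervals. They are covariant under a positive energy unitary representation $U_0$ of the M\"obius group, which has a cyclic invariant unit vector $\Omega$, unique up to a phase. Finally $U_0$ extends to a continuous projective representation of $\mathrm{Diff}_+(S^1)$ acting covariantly, in which diffeomorphisms trivial on $I$ commute with $\cA(I)$.

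Write $\alpha_g=\Ad U_0(g)$, and let $I'$ be the interior of the complement of $I$. We use three standard facts \cite{GF,GL}. The vector $\Omega$ is cyclic and separating for each $\cA(I)$ (Reeh--Schlieder). We have $\cA(I)'=\cA(I')$ (Haag duality on the circle). The vacuum is the only normal state of $\cA(I)$ invariant under the dilations of $I$.

A \emph{representation} $\theta$ is a compatible family of normal unital representations $\theta_I$ of the $\cA(I)$. Any non-zero one is equivalent to a representation on $\h$ localized in a given interval $I_0$, meaning that $\theta_{I_0'}=\id$. Remove a point $\infty$ from the circle, and define $\fA$ using bounded intervals. The \emph{sectors} of the conformal net are the representations localized in bounded intervals. They restrict to endomorphisms of $\fA$. Their morphisms intertwine all the $\theta_I$, including those with $\infty\in I$. The tensor product and braiding are given by the formulas above \cite{FRS,GL,Gu1}.

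Every representation is covariant. There is a strongly continuous unitary representation $U_\theta$ of the universal cover $G$ of the M\"obius group with
$$U_\theta(g)\theta_I(a)U_\theta(g)^*=\theta_{gI}(\alpha_g(a)).$$
It extends to a representation of a central extension of $\mathrm{Diff}_+(S^1)$ in which a unitary $V\in\cA(I)$ implementing a diffeomorphism supported in $I$ acts as $\theta_I(V)$; see \cite{DFK} and \cite[\S2.1]{Gu1}. It has positive energy \cite[Theorem 3.8]{We}.

Let $\theta$ be localized in a bounded interval $I_0$, and let $g\in G$ be close to $1$. Choose a diffeomorphism close to the identity, with compact support in $\mathbb R$, that agrees with $g$ near $\bar I_0$. Let $V\in\fA$ implement it. Then
\begin{equation}\label{cocycle}
V^*U_0(g)\in\cA(I_0'),\qquad\text{and so}\qquad U_\theta(g)=\theta(V)V^*U_0(g).
\end{equation}

From modular theory we use the following \cite[Chapters VI and VII]{Ta}. The left von Neumann algebra of a left Hilbert algebra has a faithful normal semifinite weight whose GNS map sends left multiplication by $\xi$ to $\xi$. The weight and the Hilbert algebra have the same Tomita operator, and $\Ad\Delta^{it}$ is the modular group.

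We also use Borchers' theorem for standard subspaces \cite{Lo}. Let $K$ be a closed real subspace with $K\cap iK=0$ and $K+iK$ dense, and let $\Delta$ be its modular operator. If $e^{isP}K\subset K$ for $s\ge0$ and $\pm P\ge0$, then $\Delta^{it}e^{isP}\Delta^{-it}=\exp(ie^{\mp2\pi t}sP)$.

\section{The quantum double of a subfactor.}\label{app:double}

Let $\Irr\cC$ be a set of representatives of the simple objects of $\cC$. We write $d_U$ for the dimension of $U$ and $N^Y_{UX}$ for the multiplicity of $Y$ in $U\ot X$. The morphisms $R_U\colon\un\to\bar U\ot U$ and $\bar R_U\colon\un\to U\ot\bar U$ are standard solutions of the conjugate equations, of norm $d_U^{1/2}$. The W$^*$-tensor category $\Hilb\cC$ consists of countable orthogonal direct sums of simple objects, with bounded morphisms.

An object of the \emph{quantum double} $\cZ$ is an object $Z\in\Hilb\cC$ with unitaries $c^Z_W\colon W\ot Z\to Z\ot W$, natural in $W\in\Hilb\cC$, such that
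$$c^Z_{W\ot W'}=(c^Z_W\ot1)(1\ot c^Z_{W'}).$$
Morphisms of $\cZ$ are those that commute with these half-braidings. The tensor product has $c^{Z\ot Z'}_W=(1\ot c^{Z'}_W)(c^Z_W\ot1)$, and the braiding is $\beta_{Z,Z'}=c^{Z'}_Z$. Note that $\beta$ is natural in its first variable for \emph{all} morphisms of $\Hilb\cC$. This is the category of \cite{NY1}, restricted to countable sums. For its description by affine representations, by the tube algebra, and by Popa's symmetric enveloping inclusion, see \cite{GJ,NY1,PSV,PV}. At finite depth it is the usual Drinfeld center, completed under direct sums.

For $V\in\cC$ let $\Gamma_V$ be the matrix of right multiplication by $V$ on $\ell^2(\Irr\cC)$. One always has $\|\Gamma_V\|\le d_V$, and $\cC$ is \emph{amenable} if equality holds for all $V$. For an extremal subfactor this is Popa's condition \cite{Po} that the index be the squared norm of the principal graph. The Temperley--Lieb subfactor with $\delta\ge2$ has principal graph $A_\infty$, of norm $2$. So it has infinite depth, and it is amenable only for $\delta=2$.

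Let $\mu$ be a probability measure on $\Irr\cC$. On bounded natural transformations $\eta_W\colon W\ot V\to W\ot V'$ define the contraction
$$(P_\mu\eta)_W=\sum_U\mu(U)\,(\mathrm{tr}_U\ot\id)(\eta_{U\ot W}),$$
where $\mathrm{tr}_U\ot\id$ is the normalized partial trace. The Poisson boundary of $\mu$ is \emph{trivial} if, for all $V,V'\in\cC$, every fixed point of $P_\mu$ has the form $\eta_W=1_W\ot\eta_\un$. Neshveyev and Yamashita \cite{NY2} proved that $\cC$ is amenable if and only if some $\mu$ has trivial Poisson boundary.

\end{document}
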